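\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Energy of solutions of the critical $p$-Laplace equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, let $1<p<n$ and put $p^*=\frac{np}{n-p}$. We determine the exponents $p$ for which the least energy of a positive solution of
\[
\Delta_p u+\alpha u^{p-1}=u^{p^*-1}
\]
tends to infinity with $\alpha$ on every such manifold. This happens if and only if $p\le 2$ or $p>\frac{n+2}{3}$. The energy is then at least $c\,\alpha^{1/p}$, and this rate is optimal. For $2<p\le\frac{n+2}{3}$ the least energy stays bounded if the scalar curvature is positive somewhere. For $2<p<\frac{n+2}{3}$ it tends to infinity if the scalar curvature is negative.
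\end{abstract}

\section{Introduction}

Sharp Sobolev inequalities on compact manifolds are closely tied to critical equations with a large linear term. Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$. Let $1<p<n$ and $p^*=\frac{np}{n-p}$, and let $K$ be the best constant in the Euclidean inequality $\|u\|_{p^*}\le K\|\nabla u\|_p$. Since the work of Aubin \cite{Au}, one asks whether there is a constant $B$ such that
\begin{equation}\label{opt}
\|u\|_{p^*}^p\le K^p\|\nabla u\|_p^p+B\|u\|_p^p\qquad\text{for all }u\in W^{1,p}(M).
\end{equation}
Hebey and Vaugon \cite{HV} proved this for $p=2$, and Aubin and Li \cite{AL} and Druet \cite{D99} for $p<2$. Druet \cite{D98} found that positive scalar curvature can destroy the inequality when $p>2$. The memoir \cite{DH} gives an account of the subject. For a recent version with constraints on the sphere, which fails when $p>2$ and $n\ge 3p-2$, see Frank, Jin, Wang and Xiong \cite{FJWX}.

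Write $\Delta_pu=-\Div(|\nabla u|^{p-2}\nabla u)$ and consider, for $\alpha\ge1$, the equation
\begin{equation}\label{eq}
\Delta_pu+\alpha|u|^{p-2}u=|u|^{p^*-2}u,\qquad u\in W^{1,p}(M).
\end{equation}
Define the \emph{energy function} by
\[
E_p(\alpha)=\inf\Big\{\int_Mu^{p^*}\,dv_g\;;\ u\text{ is a positive solution of (\ref{eq})}\Big\}.
\]
The constant solution gives $E_p(\alpha)\le|M|\,\alpha^{n/p}$. If (\ref{opt}) fails for every $B$, then $E_p(\alpha)<K^{-n}$ for every $\alpha$. The proofs of (\ref{opt}) exclude such solutions, which concentrate at a single point. It is much stronger to exclude all solutions of bounded energy. These could form any number of bubbles, arranged in clusters and towers.

For $p=2$, Hebey \cite{He} introduced the energy function and asked whether it tends to infinity. Druet, Hebey and Vaugon \cite{DHV} proved that it does on conformally flat manifolds, using a Pohozaev identity in flat charts. When $p\ne2$ the equation has no conformal covariance, so this reduction is unavailable even on the sphere. Blow-up for the $p$-Laplacian with bounded potentials was studied by Saintier \cite{Sa}. We know of no earlier result on the divergence of $E_p$ for $p\neq2$, and that is the problem treated here. The proof does not distinguish the value $p=2$, so we keep it in the statement.

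Our results are the following.

\begin{mainthm}\label{t1}
Let $1<p<n$, and suppose that $p\le2$ or $p>\frac{n+2}{3}$. There is $c=c(M,g,p)>0$ such that
\[
E_p(\alpha)\ge c\,\alpha^{1/p}\qquad\text{for all }\alpha\ge1 .
\]
If $p\le 2$, then $\int_M|u|^{p^*}dv_g\ge c\,\alpha^{1/p}$ for every nonzero solution, of any sign. The exponent is optimal: on a product $M=S^1\times M'$ one has $E_p(\alpha)\le C\alpha^{1/p}$.
\end{mainthm}

In dimensions $n\le4$ this covers all $p$. In higher dimensions an interval remains, and there the scalar curvature $\Scal_g$ matters.

\begin{mainthm}\label{t2}
Let $2<p\le\frac{n+2}{3}$.
\begin{enumerate}
\item[(a)] If $\Scal_g$ is positive somewhere, then $E_p(\alpha)<K^{-n}$ for all $\alpha\ge1$.
\item[(b)] If $p<\frac{n+2}{3}$ and $\Scal_g<0$ on $M$, then $E_p(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{enumerate}
Consequently, $E_p(\alpha)\to\infty$ on every closed $n$-manifold if and only if $p\le2$ or $p>\frac{n+2}{3}$.
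\end{mainthm}

Part (a) is Druet's test function argument \cite{D98}, which we include in order to cover the whole interval. The new statements are Theorem \ref{t1} and part (b). We do not obtain a rate in (b). We also leave open the endpoint $p=\frac{n+2}3$ in (b), and the case $\max\Scal_g=0$.

The main tool is a vector field which acts as a dilation, to second order, at each of $N$ arbitrary points at once. Its error is of size $N^2$ times the squared distance to these points, however they are placed. We build it with Kostant's transport equations for Killing fields \cite{Ko}, along paths whose vertices are locally constant near the given points. The use of maps that are close to the identity but locally constant on a small set is familiar from Lusin-type theorems for gradients \cite{Al}. Estimating the energy weighted by a squared distance is the classical device of \cite{AL,D99} for one concentration point.

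Integrals without a domain are taken over $M$ with respect to $dv_g$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $(M,g)$ and $p$. Solutions of (\ref{eq}) are bounded and of class $C^{1}$, and nonzero nonnegative solutions are positive; see \cite{GV,To,D00}.

\section{Proof of Theorem \ref{t1}}

The argument has four steps.

- Section \ref{s1} records the Pohozaev identity.

- Section \ref{s2} constructs the vector field.

- Section \ref{s3} selects the concentration points and estimates the solution away from them.

- Section \ref{s4} bounds the number of these points from below.

Throughout, $u$ is a nonzero solution of (\ref{eq}), and
\[
\ell=\alpha^{-1/p}\le1,\qquad e=|\nabla u|^p+\alpha|u|^p+|u|^{p^*}.
\]
Testing the equation with $u$ gives
\begin{equation}\label{en}
\int|\nabla u|^p+\alpha\int|u|^p=\int|u|^{p^*}.
\end{equation}
By the Sobolev inequality, it follows that $\int|u|^{p^*}\ge c_0$ for some $c_0=c_0(M,g,p)>0$.

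\subsection{The Pohozaev identity}\label{s1}

Consider the symmetric tensor
\[
\T=|\nabla u|^{p-2}du\otimes du-\Big(\frac1p|\nabla u|^p+\frac\alpha p|u|^p-\frac1{p^*}|u|^{p^*}\Big)g .
\]
It satisfies $|\T|\le Ce$. For every Lipschitz vector field $X$ we have
\begin{equation}\label{div}
\int\langle\T,\nabla X\rangle=0 .
\end{equation}
Indeed, put $f=|u|^{p^*-2}u-\alpha|u|^{p-2}u$ and regard it as a fixed function. Then $u$ is a critical point, hence a minimizer, of the convex functional $w\mapsto\int(\frac1p|\nabla w|^p-fw)$. If $X$ is smooth with flow $\Phi_t$, evaluate this functional at $u\circ\Phi_t$. Change variables in the gradient term and differentiate at $t=0$. Since $u\in C^1$, this gives (\ref{div}). Lipschitz fields follow by approximation.

By (\ref{en}), $\int\operatorname{tr}\T=-\alpha\int|u|^p$. Hence
\begin{equation}\label{poh}
\alpha\int|u|^p=\int\langle\T,H_X\rangle,\qquad\text{where } H_X=\sym\nabla X-g .
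\end{equation}

\subsection{A dilation field adapted to a finite set}\label{s2}

\begin{lemma}\label{field}
There are constants $c_1,C>0$, depending only on $(M,g)$, with the following property. Let $S\subset M$ have $N\ge1$ points and put $d=\operatorname{dist}(\cdot,S)$. Let $0<s_0\le c_1/N$, let $s_j=2^{-j}s_0$, and let $J\ge0$ be an integer. Then there is a Lipschitz vector field $X$ such that, almost everywhere:
\begin{enumerate}
\item[(i)] $|H_X|\le C$ on $M$;
\item[(ii)] $|H_X|\le CN^2\max\{d,s_J\}^2$ on $\{d<s_0\}$;
\item[(iii)] for each component $\Omega$ of $\{d<s_J\}$ there is $z\in M$ such that, on $\Omega$, the function $r_z=d_g(\cdot,z)$ satisfies $r_z\le CNs_J$ and
\[
\big|H_X-\big(\tfrac12\nabla^2r_z^2-g\big)\big|\le CN^3s_0\,s_J^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Collapsing maps.} Embed $M$ isometrically in some $\R^k$, and let $\Pi$ be the smooth retraction of a tubular neighbourhood onto $M$. For $s>0$, let $I_i\subset\R$ be the union of the open intervals of radius $s$ about the $i$-th coordinates of the points of $S$. The function
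\[
f_i(t)=t-|I_i\cap(-\infty,t)|
\]
is $1$-Lipschitz, is locally constant on $I_i$, and satisfies $|f_i(t)-t|\le2Ns$. If $Ns\le c_1$ with $c_1$ small, we may define
\[
\pi_s:M\to M,\qquad \pi_s(x)=\Pi\big(f_1(x^1),\dots,f_k(x^k)\big).
\]
This map is $C$-Lipschitz, is locally constant on $\{d<s\}$, and satisfies $d_g(\pi_s(x),x)\le CNs$.

For $x\in M$ put $z_j=\pi_{s_j}(x)$ for $0\le j\le J$, and $z_{J+1}=x$. Let $\gamma_x$ be the broken geodesic through $z_0,\dots,z_{J+1}$. Its part after $z_j$ has length at most $CNs_j$. For small $c_1$, each segment is a short minimizing geodesic and depends smoothly on its endpoints.

\emph{Transport.} We use the convention $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$. Let $T$ be the velocity of $\gamma_x$. Along $\gamma_x$, solve
\begin{equation}\label{tr}
\nabla_TV=T+AT,\qquad\nabla_TA=R(T,V)
\end{equation}
for a vector $V$ and a skew-symmetric endomorphism $A$, starting from $V=0$, $A=0$ at $z_0$. Then $|V|+|A|\le CNs_0\le C$ along the path. Define $X(x)$ to be the final value of $V$. It is a smooth function of $(z_0,\dots,z_{J+1})$, so $X$ is Lipschitz.

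Fix a point $x$ at which all the $z_j$ are differentiable, and a unit vector $w\in T_xM$. Moving $x$ in the direction $w$ produces a variation field $W$ along $\gamma_x$. It is continuous, and is a Jacobi field on each segment. Its values at the vertices are bounded by $C$, so $|W|\le C$ everywhere. Set
\[
a=\nabla_WV-W-AW,\qquad b=\nabla_WA-R(W,V).
\]
Both are continuous along the path. Using (\ref{tr}) and $\nabla_TW=\nabla_WT$, we find
\[
\nabla_Ta=bT+R(W,V)T+R(V,T)W+R(T,W)V=bT,
\]
by the first Bianchi identity. In the same way,
\begin{align*}
\nabla_Tb={}&(\nabla_WR)(T,V)-(\nabla_TR)(W,V)+[R(T,W),A]\\
&+R(T,W+AW+a)-R(W,T+AT).
\end{align*}
Therefore
\begin{equation}\label{ab}
|\nabla_Ta|\le|T|\,|b|,\qquad|\nabla_Tb|\le C|T|\,(|a|+|W|).
\end{equation}
At the endpoint, $\nabla_wX=w+Aw+a$. Since $A$ is skew-symmetric, $|H_X(w,w)|\le|a|$ there.

At $z_0$ we have $a=-W$ and $b=0$, so (\ref{ab}) and Gronwall's lemma give (i).

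Suppose that $d(x)<s_0$, and let $j\le J$ be the largest index with $d(x)<s_j$. The vertices $z_0,\dots,z_j$ are constant near $x$. Thus $W$, $a$ and $b$ vanish up to $z_j$. The rest of the path has length
\[
L\le CNs_j\le CN\max\{d(x),s_J\},
\]
and (\ref{ab}) gives $|b|\le CL$ and $|a|\le CL^2$. This is (ii).

On a component of $\{d<s_J\}$, the point $z=z_J$ and the values of $V$ and $A$ at $z$ are constant. On the last segment, subtract from $(V,A)$ the solution of (\ref{tr}) with zero data at $z$. That solution is $(\frac12\nabla r_z^2,0)$. The difference $(V',A')$ solves
\[
\nabla_TV'=A'T,\qquad \nabla_TA'=R(T,V'),
\]
and is bounded by $CNs_0$. Put $a'=\nabla_WV'-A'W$ and $b'=\nabla_WA'-R(W,V')$. These vanish at $z$, and the computation above gives
\[
\nabla_Ta'=b'T,\qquad |\nabla_Tb'|\le C|T|(|a'|+Ns_0).
\]
Hence $|a'|\le CNs_0(Ns_J)^2$, which is (iii).
\end{proof}

Take $s_0=c_1/N$. Then (i) and (ii) give $|H_X|\le CN^2\max\{d,s_J\}^2$ on all of $M$. Inserting this in (\ref{poh}) and letting $J\to\infty$, we obtain, for every set $S$ of $N$ points,
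\begin{equation}\label{main}
\alpha\int|u|^p\le CN^2\int d^2e .
\end{equation}

\subsection{Concentration points and weighted estimates}\label{s3}

Fix $\varepsilon_0\in(0,c_0)$, small in terms of $(M,g)$ and $p$. Let $\rho(x)$ be the largest radius for which
\[
\int_{B(x,\rho(x))}|u|^{p^*}=\varepsilon_0 .
\]
The function $\rho$ is positive and $1$-Lipschitz. Choose points $x_1,x_2,\dots$ in turn, where $x_i$ minimizes $\rho$ on the compact set
\[
\{x\;;\ d_g(x,x_j)\ge\rho(x)+\rho(x_j)\text{ for all }j<i\}.
\]
The balls $B(x_i,\rho(x_i))$ are disjoint. So the process ends after $N\ge1$ steps, and
\begin{equation}\label{N}
\varepsilon_0N\le\int|u|^{p^*}.
\end{equation}
From now on $S=\{x_1,\dots,x_N\}$ and $d=\operatorname{dist}(\cdot,S)$.

Given $x$, let $j$ be the first index with $d_g(x,x_j)<\rho(x)+\rho(x_j)$. Then $x$ was a competitor at step $j$, so $\rho(x_j)\le\rho(x)$ and $d(x)<2\rho(x)$. Hence
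\begin{equation}\label{small}
\int_{B(x,d(x)/2)}|u|^{p^*}\le\varepsilon_0\qquad\text{for all }x\in M .
\end{equation}

Fix $\theta\in(0,\frac1{100})$ such that $100\,\theta\max\{1,\operatorname{diam}M\}$ is less than the injectivity radius. For $x\notin S$ put $B_x=B(x,\theta d(x))$. Let $\eta$ be a cutoff function supported in $2B_x$ and equal to $1$ on $B_x$, with $|\nabla\eta|\le C/d(x)$. By (\ref{small}) and the H\"older and Sobolev inequalities,
\[
\int\eta^p|u|^{p^*}\le C\varepsilon_0^{p/n}\int|\nabla(\eta u)|^p .
\]
Test (\ref{eq}) with $\eta^pu$. For small $\varepsilon_0$ the critical term is absorbed, and we get
\[
\int_{B_x}e\le C\,d(x)^{-p}\int_{2B_x}|u|^p .
\]
Multiply by $d(x)^{2-n}$ and integrate over $\{x\;;\ d(x)\ge t/2\}$. Since $d$ is comparable to $d(x)$ on $2B_x$, Fubini's theorem gives
\begin{equation}\label{cac}
\int_{\{d\ge t\}}d^2e\le C\int_{\{d\ge t/4\}}d^{2-p}|u|^p\qquad\text{for all }t\ge0 .
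\end{equation}

If $u$ is positive, we also have the pointwise estimates
\begin{equation}\label{pw}
u\le C\,d^{-\frac{n-p}p},\qquad|\nabla u|\le\frac{Cu}{d}\qquad\text{on }\{0<d\le\ell\}.
\end{equation}
To see this, rescale $4B_x$ to unit size and multiply $u$ by $d(x)^{(n-p)/p}$. The coefficient $\alpha d(x)^p$ is at most $1$, and the $L^{p^*}$ norm is small by (\ref{small}). Moser's iteration \cite{GV,Se} bounds the rescaled function on $3B_x$, which gives the first estimate. On $3B_x$ the equation then reads $\Delta_pu=Qu^{p-1}$ with $|Q|\le Cd(x)^{-p}$. The Harnack inequality \cite{Se} and the interior $C^1$ estimate \cite{To} give the second one.

\subsection{Counting the concentration points}\label{s4}

We shall prove that
\begin{equation}\label{goal}
\int d^2e\le C\ell^{2-p}\int|u|^p=C\ell^2\,\alpha\int|u|^p .
\end{equation}
With (\ref{main}), this yields $1\le CN^2\ell^2$. By (\ref{N}), it follows that $\int|u|^{p^*}\ge c\,\alpha^{1/p}$.

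\medskip
\noindent\textbf{(i) The case $p\le2$.} Here $u$ may change sign. For every $L>0$,
\[
d^{2-p}\le(L\ell)^{2-p}+L^{-p}\alpha d^2 .
\]
So (\ref{cac}) with $t=0$ gives
\[
\int d^2e\le C(L\ell)^{2-p}\int|u|^p+CL^{-p}\int d^2e .
\]
Choosing $L$ large proves (\ref{goal}).

\medskip
\noindent\textbf{(ii) The case $p>2$ and $p>\frac{n+2}3$.} Here $u$ is positive. For any $p>2$, (\ref{cac}) with $t=\ell$ gives
\begin{equation}\label{far}
\int_{\{d\ge\ell\}}d^2e\le C\ell^{2-p}\int u^p .
\end{equation}
On $\{0<d\le\ell\}$ we have $\alpha d^2u^p\le\ell^{2-p}u^p$ and, by (\ref{pw}),
\[
d^2|\nabla u|^p+d\,u|\nabla u|^{p-1}\le Cu^2|\nabla u|^{p-2}.
\]
To control the critical term, put $\delta=\min\{d,\ell\}$ and test (\ref{eq}) with $\delta^2u$:
\[
\int\delta^2u^{p^*}\le\int\delta^2(|\nabla u|^p+\alpha u^p)+2\int_{\{d<\ell\}}d\,u|\nabla u|^{p-1}.
\]
Together these estimates give
\begin{equation}\label{red}
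\int d^2e\le C\ell^{2-p}\int u^p+C\int u^2|\nabla u|^{p-2}.
\end{equation}

The last integral no longer involves $S$. We estimate it using only the inequality $\Delta_pu+\alpha u^{p-1}\ge0$. Let $B$ be a ball of radius $\theta\ell$. Since $\alpha\ell^p=1$, Trudinger's weak Harnack inequality \cite{Tr} gives
\begin{equation}\label{wh}
\int_{2B}u^q\le C_q\,\ell^n\big(\inf_Bu\big)^q\qquad\text{for }0<q<\frac{n(p-1)}{n-p}.
\end{equation}
A direct calculation shows that
\begin{equation}\label{thr}
\frac{n(p-1)}{n-p}-\frac{3p-2}2=\frac{p\,(3p-2-n)}{2(n-p)} ,
\end{equation}
which is positive in the present case. So we can fix $\beta\in(0,1)$ such that
\[
q=p+\frac{(1+\beta)(p-2)}2
\]
is admissible in (\ref{wh}). Let $\eta$ be a cutoff function for $B\subset 2B$. Testing the differential inequality with $\eta^pu^{-\beta}$ and using Young's inequality, we get
\[
\int_B|\nabla u|^pu^{-1-\beta}\le C\ell^{-p}\int_{2B}u^{p-1-\beta}\le C\ell^{n-p}\big(\inf_Bu\big)^{p-1-\beta}.
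\]
By H\"older's inequality,
\begin{align*}
\int_Bu^2|\nabla u|^{p-2}&\le\Big(\int_B|\nabla u|^pu^{-1-\beta}\Big)^{\frac{p-2}p}\Big(\int_Bu^q\Big)^{\frac2p}\\
&\le C\ell^{n+2-p}\big(\inf_Bu\big)^p\le C\ell^{2-p}\int_Bu^p .
\end{align*}
Sum over a covering of $M$ by such balls with bounded overlap. Then (\ref{red}) gives (\ref{goal}).

\medskip
\noindent\textbf{Optimality.} Let $M=S^1\times M'$. Since $\dim M'=n-1$, the embedding $W^{1,p}(M')\subset L^{p^*}(M')$ is compact. Hence
\[
I=\inf_{w\neq0}\ \|w\|_{L^{p^*}(M')}^{-p}\int_{M'}(|\nabla w|^p+\alpha|w|^p)
\]
is attained by a positive function. A multiple of it, extended as a constant along $S^1$, solves (\ref{eq}) and has energy $|S^1|\,I^{n/p}$. A bump function of radius comparable to $\ell$ shows that $I\le C\ell^{-p/n}$. Thus $E_p(\alpha)\le C/\ell$, and Theorem \ref{t1} is proved. \qed

\section{Scalar curvature and the intermediate exponents}

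We turn to Theorem \ref{t2}. Put $m=\frac{n-p}{p-1}$. The condition $p\le\frac{n+2}3$ means that $m\ge2$, with equality exactly at the endpoint. Let
\[
U_1(y)=c_{n,p}\big(1+|y|^{\frac p{p-1}}\big)^{-\frac{n-p}p}
\]
be the Aubin--Talenti solution of $\Delta_pU=U^{p^*-1}$ in $\R^n$. It satisfies
\[
\int_{\R^n}|\nabla U_1|^p=\int_{\R^n}U_1^{p^*}=K^{-n}.
\]
At infinity, $U_1$ and $|\nabla U_1|^p$ are asymptotic to positive multiples of $|y|^{-m}$ and $|y|^{-n-m}$. When $m>2$, the number
\[
D=\int_{\R^n}|y|^2\Big(\frac1p|\nabla U_1|^p-\frac1{p^*}U_1^{p^*}\Big)dy
\]
is finite. It is also positive. Indeed $y\cdot\nabla U_1\le0$, so testing the equation with $|y|^2U_1$ gives
\[
\int_{\R^n}|y|^2|\nabla U_1|^p\ge\int_{\R^n}|y|^2U_1^{p^*}.
\]

\subsection{Positive scalar curvature}

Let $\Scal_g(x_0)>0$ and $r=d_g(\cdot,x_0)$. Following \cite{D98}, take
\[
\phi_\mu=\eta(r)\,\mu^{-\frac{n-p}p}U_1(r/\mu),
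\]
where $\eta$ is a fixed cutoff function equal to $1$ near $0$. The area of the geodesic sphere of radius $r$ is its Euclidean value times $1-\frac{\Scal_g(x_0)}{6n}r^2+O(r^3)$.

If $m>2$, then $\int\phi_\mu^p=o(\mu^2)$, because $p>2$ as well. For fixed $\alpha$ we obtain
\[
\frac{\int(|\nabla\phi_\mu|^p+\alpha\phi_\mu^p)}{\|\phi_\mu\|_{p^*}^p}
=K^{-p}\Big(1-\frac{pDK^n}{6n}\Scal_g(x_0)\,\mu^2+o(\mu^2)\Big).
\]
If $m=2$, the second moment of $|\nabla U_1|^p$ diverges logarithmically, while all the other corrections are $O(\mu^2)$. The quotient is then
\[
K^{-p}-c\Scal_g(x_0)\,\mu^2\log(1/\mu)+O(\mu^2).
\]
In both cases the infimum $I$ of the quotient over $W^{1,p}(M)$ is less than $K^{-p}$. Under this condition it is attained by a positive function \cite{D00}. A multiple of that function solves (\ref{eq}) with energy $I^{n/p}<K^{-n}$. This proves (a).

\subsection{The scale of a sequence of bounded energy}

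Now let $2<p<\frac{n+2}3$. Consider a sequence $\alpha\to\infty$ and positive solutions $u=u_\alpha$ with $\int u^{p^*}\le\Lambda$. Constants may now depend on $\Lambda$. We use the set $S$ of Section \ref{s3}, whose cardinality is bounded by (\ref{N}).

For a small $\varepsilon_1\in(0,c_0)$, define a height $h$ and a length $\mu$ by
\[
\int\min\{u,h\}^{p^*}=\varepsilon_1,\qquad h=\mu^{-\frac{n-p}p}.
\]
Then
\begin{equation}\label{low}
\int u^p\ge\varepsilon_1h^{p-p^*}=\varepsilon_1\mu^p .
\end{equation}
In particular $\mu\to0$, by (\ref{en}).

\begin{lemma}\label{tail}
If $\varepsilon_1$ is small enough, then for large $\alpha$
\[
\alpha\int u^p+\int d^2e\le C\mu^2 .
\]
Moreover $\mu/\ell\to0$, and
\[
\int_{\{d\ge\ell\}}d^2e=o(\mu^2),\qquad
\lim_{L\to\infty}\limsup_{\alpha\to\infty}\ \mu^{-2}\int_{\{d\ge L\mu\}}d^2e=0 .
\]
\end{lemma}

\begin{proof}
For $\beta\in(0,1)$ put $q(\beta)=\frac{n(p-1+\beta)}{n-p}$. Test (\ref{eq}) with $u^\beta$ and split the right side at the height $h$:
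\[
\beta\int|\nabla u|^pu^{\beta-1}+\alpha\int u^{p-1+\beta}
\le\varepsilon_1^{p/n}\Big(\int u^{q(\beta)}\Big)^{\frac{n-p}n}+\Lambda h^{\beta-1}.
\]
Apply the Sobolev inequality to $u^{(p-1+\beta)/p}$. If $\varepsilon_1$ is small in terms of $\beta$, the first term on the right is absorbed, and
\begin{equation}\label{beta}
\int|\nabla u|^pu^{\beta-1}\le Ch^{\beta-1},\qquad\int u^{q(\beta)}\le Ch^{q(\beta)-p^*}.
\end{equation}
We shall use only four values of $\beta$, all determined by $n$ and $p$.

Put $q_1=\frac{p(n-2)}{n-p}$ and $G=u^2|\nabla u|^{p-2}+u^{q_1}$. We claim that, for some $\sigma_0=\sigma_0(n,p)>0$,
\begin{equation}\label{G}
\int(h/u)^\sigma G\le C\mu^2\qquad\text{for }\sigma\in\{0,\sigma_0\}.
\end{equation}
For small $\sigma\ge0$, the equation
\[
q(\beta)=p-\frac{p\sigma}2+\frac{(1-\beta)(p-2)}2
\]
has a root $\beta\in(0,1)$. Indeed, the left side is the smaller one at $\beta=0$, by (\ref{thr}), and the larger one at $\beta=1$. With this root, H\"older's inequality and (\ref{beta}) give
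\[
\int u^{2-\sigma}|\nabla u|^{p-2}\le\Big(\int|\nabla u|^pu^{\beta-1}\Big)^{\frac{p-2}p}\Big(\int u^{q(\beta)}\Big)^{\frac2p}\le Ch^{-\sigma}\mu^2 .
\]
Next, $n>3p-2>2p$ implies $q(0)<q_1<q(1)$. So $q_1-\sigma=q(\beta')$ for some $\beta'\in(0,1)$, and (\ref{beta}) gives $\int u^{q_1-\sigma}\le Ch^{-\sigma}\mu^2$. This proves (\ref{G}).

By (\ref{pw}), $d^2(|\nabla u|^p+u^{p^*})\le CG$ on $\{0<d\le\ell\}$. Together with (\ref{far}) this gives, for every $L\ge0$,
\begin{equation}\label{split}
\int_{\{d\ge L\mu\}}d^2e\le C\ell^2\,\alpha\int u^p+C\int_{\{L\mu\le d\le\ell\}}G .
\end{equation}
Take $L=0$ and use (\ref{main}) and (\ref{G}). Since $\ell\to0$, we obtain the first assertion. Then (\ref{low}) gives $(\mu/\ell)^p\le C\mu^2\to0$, and (\ref{far}) gives $\int_{\{d\ge\ell\}}d^2e\le C\ell^2\mu^2$.

Finally, (\ref{pw}) shows that $u\le CL^{-(n-p)/p}h$ on $\{L\mu\le d\le\ell\}$. By (\ref{G}) with $\sigma=\sigma_0$, the last integral in (\ref{split}) is at most $CL^{-\sigma_0(n-p)/p}\mu^2$.
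\end{proof}

\subsection{The limit of the Pohozaev identity}

Pass to a subsequence along which $N$ is constant, each $x_i$ converges, and each ratio $d_g(x_i,x_j)/\mu$ has a limit in $[0,\infty]$. Two points belong to the same \emph{cluster} if this limit is finite. For each cluster choose one of its points $\xi$, with limit $\bar\xi$, and put
\[
\tilde u(y)=h^{-1}u(\exp_\xi(\mu y)).
\]
Along a further subsequence, the rescaled cluster converges to a finite set $Z\subset\R^n$. By (\ref{pw}) and the $C^{1,\gamma}$ estimates of \cite{To}, we may also assume that $\tilde u\to U$ in $C^1_{\rm loc}(\R^n\setminus Z)$.

The limit satisfies $U\ge0$, $U\in L^{p^*}$ and $\nabla U\in L^p$. Since $\alpha\mu^p\to0$ and points have zero $p$-capacity, it solves $\Delta_pU=U^{p^*-1}$ in all of $\R^n$. By the classification theorem of V\'etois \cite{Ve} and Sciunzi \cite{Sc}, such a function is either zero or of the form
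\[
U(y)=\lambda^{-\frac{n-p}p}U_1\Big(\frac{y-y_0}\lambda\Big),\qquad\lambda>0,\quad y_0\in\R^n .
\]
We set $\lambda=0$ when $U=0$.

At least one cluster has $\lambda>0$. Indeed, Lemma \ref{tail} gives $\int_{\{d\ge L\mu\}}u^{p^*}\le CL^{-2}$. If all the limits vanished, dominated convergence would give $\int\min\{u,h\}^{p^*}\to0$, contrary to the definition of $h$.

Smaller bubbles may sit at the points of $Z$, but they leave no trace in the limit of $\T$. The rescaled tensors are bounded in $L^1$. Along a subsequence they converge locally, as measures, to
\[
\T_U\,dy+\sum_{z\in Z}P_z\,\delta_z,\qquad
\T_U=|\nabla U|^{p-2}\nabla U\otimes\nabla U-\Big(\frac1p|\nabla U|^p-\frac1{p^*}U^{p^*}\Big)\mathrm{Id},
\]
where the $P_z$ are symmetric matrices. This limit is divergence free by (\ref{div}), and so is $\T_U$. Thus $\sum_z\langle P_z,\nabla Y(z)\rangle=0$ for every test field $Y$, and all the $P_z$ vanish.

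We now prove that
\begin{equation}\label{limit}
\lim_{\alpha\to\infty}\ \frac{\alpha}{\mu^2}\int u^p=\frac D{3n}\sum_{\text{clusters}}\lambda^2\Scal_g(\bar\xi).
\end{equation}
From here on, constants may also depend on the limit profiles. Fix a large $L$ and a small $\kappa\le c_1/N$. Apply Lemma \ref{field} with $s_J=L\mu$ and $s_0\in(\kappa/2,\kappa]$. We split the right side of (\ref{poh}) into three regions.

On $\{d\ge s_0\}$ we have $|H_X|\le C\kappa^{-2}d^2$. Since $s_0\ge\ell$ for large $\alpha$, this region contributes $o(\mu^2)$ by Lemma \ref{tail}.

On $\{L\mu\le d<s_0\}$ we have $|H_X|\le Cd^2$. This region contributes at most $C\int_{\{d\ge L\mu\}}d^2e$ in absolute value.

The set $\{d<L\mu\}$ has one component for each cluster, provided $L$ and $\alpha$ are large. After rescaling, this component converges to $\Omega=\bigcup_{z\in Z}B(z,L)$. Let $\zeta$ be a subsequential limit of the rescaled point given by Lemma \ref{field}(iii), so that $|\zeta|\le CL$. By (iii) and the Taylor expansion of the Hessian of the squared distance, we have
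\[
\mu^{-2}H_X=k_\zeta+O(\kappa L^2)+o(1)
\]
uniformly on the rescaled component, where
\[
k_\zeta(y)(w,w)=-\tfrac13\big\langle R_{\bar\xi}(w,y-\zeta)(y-\zeta),w\big\rangle .
\]
The contribution of this component, divided by $\mu^2$, is therefore
\[
\int_\Omega\langle\T_U,k_\zeta\rangle\,dy+O(\kappa L^2)+o(1).
\]

The integral vanishes if $U=0$, so suppose that $U\ne0$. For large $L$ we have $B(y_0,L/2)\subset\Omega\subset B(y_0,2L)$. The tensor $k_\zeta-k_{y_0}$ is affine in $y$, and is $O(L^2)$ on $B(y_0,2L)$. Hence it equals $\sym\nabla Y$ for a quadratic polynomial field $Y$ which is $O(L^3)$ on that ball. Cut $Y$ off between the radii $L/4$ and $L/2$. Since $\T_U$ is divergence free and $|\T_U|\le C|y-y_0|^{-n-m}$, we find
\[
\int_\Omega\langle\T_U,k_\zeta\rangle\,dy=\int_{\R^n}\langle\T_U,k_{y_0}\rangle\,dy+O(L^{2-m}).
\]
As $U$ is radial about $y_0$, we have $k_{y_0}(\nabla U,\nabla U)=0$. Also
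\[
\operatorname{tr}k_{y_0}=-\tfrac13\operatorname{Ric}_{\bar\xi}(y-y_0,y-y_0).
\]
Averaging over spheres gives
\[
\int_{\R^n}\langle\T_U,k_{y_0}\rangle\,dy=\frac D{3n}\,\lambda^2\Scal_g(\bar\xi).
\]
Let $\alpha\to\infty$, then $\kappa\to0$, and then $L\to\infty$. Since $m>2$, Lemma \ref{tail} yields (\ref{limit}).

The left side of (\ref{limit}) is nonnegative. If $\Scal_g<0$ on $M$, the right side is negative, because $D>0$ and some $\lambda$ is positive. So there is no sequence of positive solutions of bounded energy with $\alpha\to\infty$, and (b) follows. The last assertion of Theorem \ref{t2} follows from Theorem \ref{t1} and from (a) applied to the round sphere. \qed

\begin{thebibliography}{99}

\bibitem{Al} G. Alberti, A Lusin type theorem for gradients, J. Funct. Anal. 100 (1991).

\bibitem{Au} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, J. Differential Geom. 11 (1976).

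\bibitem{AL} T. Aubin, Y. Y. Li, On the best Sobolev inequality, J. Math. Pures Appl. 78 (1999).

\bibitem{D98} O. Druet, Optimal Sobolev inequalities of arbitrary order on compact Riemannian manifolds, J. Funct. Anal. 159 (1998).

\bibitem{D99} O. Druet, The best constants problem in Sobolev inequalities, Math. Ann. 314 (1999).

\bibitem{D00} O. Druet, Generalized scalar curvature type equations on compact Riemannian manifolds, Proc. Roy. Soc. Edinburgh Sect. A 130 (2000).

\bibitem{DH} O. Druet, E. Hebey, The AB program in geometric analysis: sharp Sobolev inequalities and related problems, Mem. Amer. Math. Soc. 160 (2002).

\bibitem{DHV} O. Druet, E. Hebey, M. Vaugon, Pohozaev type obstructions and solutions of bounded energy for quasilinear elliptic equations with critical Sobolev growth. The conformally flat case, Nonlinear Anal. 51 (2002).

\bibitem{FJWX} R. L. Frank, T. Jin, H.-Y. Wang, J. Xiong, Sharp Sobolev inequalities under first moment constraints, arXiv:2610.20001.

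\bibitem{GV} M. Guedda, L. V\'eron, Quasilinear elliptic equations involving critical Sobolev exponents, Nonlinear Anal. 13 (1989).

\bibitem{He} E. Hebey, Nonlinear elliptic equations of critical Sobolev growth from a dynamical viewpoint, Contemp. Math. 350, Amer. Math. Soc., 2004.

\bibitem{HV} E. Hebey, M. Vaugon, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).

\bibitem{Ko} B. Kostant, Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold, Trans. Amer. Math. Soc. 80 (1955).

\bibitem{Sa} N. Saintier, Asymptotic estimates and blow-up theory for critical equations involving the $p$-Laplacian, Calc. Var. Partial Differential Equations 25 (2006).

\bibitem{Sc} B. Sciunzi, Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$, Adv. Math. 291 (2016).

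\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations, Acta Math. 111 (1964).

\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984).

\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967).

\bibitem{Ve} J. V\'etois, A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations, J. Differential Equations 260 (2016).

\end{thebibliography}

\end{document}
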